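\documentclass{article}

\title{Dimension Spectra of Lines and Manifolds\\ in Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\maketitle

\begin{abstract}
The dimension spectrum of a set in Euclidean space is the set of effective Hausdorff dimensions of its points. We show that a set of reals is the spectrum of a line in $\R^n$ exactly when it is analytic and lies between $[d,d+1]$ and $[0,d+1]$ for some $d\in[0,n-1]$. We also show that the spectrum of the graph of any polynomial map on $\R^k$ contains a closed interval of length $k$, and that the spectrum of any smooth $k$-dimensional submanifold contains an open interval of length $k$. The proofs use Kakeya-type estimates. For hypersurfaces, and for lines in $\R^3$, these are theorems of Zahl and of Wang and Zahl. The remaining cases rest on the recently announced proof of the local smoothing conjecture in all dimensions.
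\end{abstract}

\section{Introduction}

The \emph{effective Hausdorff dimension} $\dim(z)$ of a point $z\in\R^n$ is the lower asymptotic rate at which bits are needed to locate $z$~\cite{Lutz03,Mayo02}. The point-to-set principle of J.~Lutz and N.~Lutz~\cite{LutLut18} recovers classical Hausdorff dimension from this pointwise quantity, so it is of interest to know which values it takes on simple geometric objects. These values form the \emph{dimension spectrum}
\[\spec(E)=\{\dim(z):z\in E\}\]
of a set $E\subseteq\R^n$.

J.~Lutz conjectured that the spectrum of every planar line contains a unit interval. For the line with slope $a$ and intercept $b$, N.~Lutz and Stull~\cite{LutStu22} proved that the spectrum contains $[d,d+1]$, where $d=\min\{1,\dim(a,b)\}$, provided that the effective Hausdorff and packing dimensions of $(a,b)$ agree. They asked whether this proviso can be removed, how large the part of the spectrum below $d$ can be, and what happens for lines in higher dimensions. Stull~\cite{Stull22} answered the first question, which settled the planar conjecture. Koul and Nandakumar~\cite{KouNan26} recently treated graphs of polynomials in one variable. They obtain a unit interval when the coefficient vector has dimension at most one, and at least two values in general. We know of no earlier interval theorem for arbitrary polynomial curves or for arbitrary lines in $\R^3$.

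This paper has three main theorems. The first (Theorem~\ref{thm:poly}) says that for every polynomial map $f:\R^k\to\R^m$, with graph $\Gamma_f$, there is a number $d\in[0,m]$ such that
\[[d,d+k]\subseteq\spec(\Gamma_f)\subseteq[0,d+k]\,.\]
This covers every line, and every $k$-plane, in every $\R^n$. When $m=1$ we find that $d=\min\{1,\dim(\mathbf a)\}$, where $\mathbf a$ is the coefficient vector of $f$, so the interval theorems of~\cite{LutStu22,Stull22,KouNan26} are special cases. The second (Theorem~\ref{thm:smooth}) says that the spectrum of every $C^\infty$ submanifold of dimension $k$ contains an open interval of length $k$. The third (Theorem~\ref{thm:realize}) says that the part of a line's spectrum below $d$ can be any analytic subset of $[0,d)$. Together, the first and third theorems identify exactly which sets are spectra of lines (Corollary~\ref{cor:classify}), and so answer the two remaining questions of~\cite{LutStu22}.

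The first two theorems need input from harmonic analysis, and the status of that input depends on the codimension.
\begin{itemize}
\item In codimension one, which includes all plane curves, we use only a theorem of Zahl~\cite{Zahl23}.
\item For lines in $\R^3$, and all affine subspaces of codimension two, we use only the Kakeya estimate of Wang and Zahl~\cite{WanZah25}.
\item In the other cases we use the Kakeya estimate in dimensions four and higher. It follows from OpenAI's recent manuscript on local smoothing~\cite{OpenAI26}, which we have not verified and which, to our knowledge, has not been refereed. A reader who does not wish to rely on it should read those cases as conditional on Theorem~\ref{thm:kakeya} below.
\end{itemize}
The third theorem uses none of these results.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:approach} explains the method and states the external results and our technical lemmas, which are proved in the appendix. Section~\ref{sec:main} proves the first two main theorems and states the third, whose proof is also in the appendix. Section~\ref{sec:future} lists some open problems.

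\section{Preliminaries}\label{sec:prelim}

\subsection{Kolmogorov Complexity in Discrete Domains}
We write $K(p|q)$ for the prefix-free Kolmogorov complexity of a finite object $p$ given $q$, and $K(p)$ for the unconditional version. Three standard facts~\cite{LiVit08} will be used often.
\begin{itemize}
\item \emph{Chain rule.} If $p$ and $q$ have length at most $\ell$, then $K(p,q)=K(q)+K(p|q)+O(\log\ell)$.
\item \emph{Counting.} Fewer than $2^{\ell+1}$ objects $p$ satisfy $K(p|q)\le\ell$, and they can be enumerated from $q$ and $\ell$.
\item \emph{Indexing.} If a fixed algorithm with input $q$ enumerates at most $2^\ell$ objects, then each of them satisfies $K(p|q)\le\ell+O(\log(\ell+2))$.
\end{itemize}

\subsection{Complexity and Dimension in Euclidean Spaces}
For $z\in\R^n$ and $r\in\N$, let $z\uhr r=2^{-r}\lfloor 2^rz\rfloor$, taken coordinatewise, and let $K_r(z)=K(z\uhr r)$. This is within $O(\log r)$ of the usual definition by rational approximations~\cite{LutStu20}. Uniformly on bounded sets,
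\begin{equation}\label{eq:near}
\|z-z'\|=O(2^{-r})\quad\Longrightarrow\quad K_r(z)=K_r(z')+O(\log r)\,.
\end{equation}
The \emph{effective Hausdorff} and \emph{effective packing} dimensions of $z$ are
\[\dim(z)=\liminf_{r\to\infty}\frac{K_r(z)}{r}\quad\text{and}\quad\Dim(z)=\limsup_{r\to\infty}\frac{K_r(z)}{r}\,.\]
Both are preserved by computable, locally bi-Lipschitz maps, and in particular by invertible rational affine maps. Almost every point of $\R^k$ has dimension $k$. A superscript, as in $K^Z_r$ or $\dim^Z$, indicates an oracle.

We write $|E|$ for Lebesgue measure, $\#E$ for cardinality, and $B_\delta(y)$ for an open ball. A nonempty set of reals is \emph{analytic} if it is a continuous image of $\N^\N$, and the empty set is also analytic. The range of a Borel function on $\R$ is analytic~\cite{Kech95}.

\subsection{Graphs and Dyadic Cubes}
Given a Lipschitz map $f:[0,1]^k\to\R^m$, we set
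\begin{align*}
F_r(x)&=K_r(x,f(x))\,,& F(x)&=\dim(x,f(x))\,,\\
C_r(x)&=K(f(x)\uhr r\,|\,x\uhr r)\,,& \psi_R(x)&=\inf_{r\ge R}F_r(x)/r\,.
\end{align*}
A \emph{cube of level $j$} is a dyadic cube $Q=x_Q+2^{-j}[0,1)^k\subseteq[0,1)^k$, and $x_Q$ is its \emph{corner}. Let
\[M_r(Q)=\max_{x\in Q}F_r(x)\,.\]
For positive integers $h$ and $A$, an \emph{$(h,A)$-polynomial} is a polynomial map of degree at most $h$ whose coefficients have absolute value at most $A$. A pair $(Q,r)$, with $Q$ of level $j$, is \emph{$(h,A)$-tame} if some $(h,A)$-polynomial $P$ satisfies
\[\|f(x_Q+2^{-j}u)-P(u)\|\le2^{-r}\quad\text{for all }u\in[0,1]^k\,.\]
Taylor expansion at $x_Q$, with $h\ge2/\theta$ in the second case, gives the following.

\begin{obs}\label{obs:tame}
If $f$ is a polynomial map of degree at most $h$, then there is an $A$ such that every pair is $(h,A)$-tame. If $f$ is $C^\infty$ near $[0,1]^k$ and $\theta>0$, then there are $h$ and $A$ such that $(Q,r)$ is $(h,A)$-tame whenever $r$ is large and $Q$ has level at least $\theta r$.
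\end{obs}

\section{Background and Approach}\label{sec:approach}

The proofs in~\cite{LutStu22,Stull22} bound $K_r(x,ax+b)$ from below by recovering information about the line from one of its points, which leads to an explicit formula. We work instead with the maximum $M_r(Q)$ and do not try to evaluate it. We show that all but an exponentially small fraction of $Q$ nearly attains this maximum. Consequently $M_r(Q)/r$ changes very little when $Q$ is replaced by one of its children. We also show that it falls by about $k$ as $Q$ shrinks to its corner. It must therefore pass close to every intermediate value.

Shrinking a cube to its corner amounts to padding a binary expansion with zeros, as in~\cite{LutStu22}. The length of the padding is chosen by a discrete intermediate value argument, a device that Stull~\cite{Stull22} used for planar lines of high dimension. The comparison of a cube with its children is a quantitative, pointwise relative of Keleti's line segment extension problem~\cite{Kele16}, which Bushling and Fiedler~\cite{BusFie24} studied by algorithmic methods.

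\subsection{Previous Work}
We use two external estimates. A \emph{$\rho$-tube} is the $\rho$-neighborhood of a unit line segment.

\begin{thm}[Kakeya estimate]\label{thm:kakeya}
For every $n\ge2$ and $\ve>0$ there is a $C$ such that the following holds for all $\rho,\lambda\in(0,1)$. If $\mathbb T$ is a set of $\rho$-tubes in the unit ball of $\R^n$ with $\rho$-separated directions, and each $T\in\mathbb T$ has a measurable subset $Y(T)$ with $|Y(T)|\ge\lambda|T|$, then
\[\Big|\bigcup_{T\in\mathbb T}Y(T)\Big|\ge C^{-1}\lambda^C\rho^{n-1+\ve}\,\#\mathbb T\,.\]
\end{thm}

This is due to C\'ordoba~\cite{Cord77} for $n=2$ and to Wang and Zahl~\cite[Theorem~1.2]{WanZah25} for $n=3$. For every $n$ it follows by H\"older's inequality from the Kakeya maximal conjecture. That conjecture follows from the local smoothing conjecture, by way of the Bochner--Riesz and restriction conjectures~\cite{Sogg91,Tao99,Wolf03}. Local smoothing in all dimensions is the main result of~\cite{OpenAI26}; see~\cite{XWang26} for an exposition.

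The second estimate is the polynomial case of~\cite[Theorem~1.11]{Zahl23}.

\begin{thm}[Zahl]\label{thm:zahl}
Fix $h$, $A$, and $\ve>0$, and let $\delta>0$ be sufficiently small. Let $\cP$ be a set of $(h,A)$-polynomials $[0,1]\to\R$ such that each ball of radius $\rho\ge\delta$ in $C^h[0,1]$ contains at most $\rho/\delta$ of them. If $P^\delta$ denotes the $\delta$-neighborhood of the graph of $P$, then
\[\Big\|\sum_{P\in\cP}\chi_{P^\delta}\Big\|_{(h+1)/h}\le\delta^{-\ve}(\delta\,\#\cP)^{h/(h+1)}\,.\]
\end{thm}

\subsection{Technical Lemmas}
Our first lemma is geometric. It says that if a family of polynomials takes few values at a fair proportion of inputs, then it takes few values at every input. For a set $E\subseteq[0,1]^k\times\R^m$, write $E_u=\{y:(u,y)\in E\}$.

\begin{lem}\label{lem:list}
For all $k,m,h,A$ and $\ve>0$ there is a $C\ge1$ such that the following holds for all $\delta\in(0,1)$ and $\lambda\in(0,1]$. Let $\cP$ be a set of $(h,A)$-polynomials $\R^k\to\R^m$, and let $E\subseteq[0,1]^k\times\R^m$ be Borel. Suppose that
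\begin{enumerate}
\item for some $u_0\in[0,1]^k$, the values $P(u_0)$, $P\in\cP$, are $\delta$-separated;
\item $|E_u|\le W\delta^m$ for every $u$;
\item each $P\in\cP$ has a Borel set $G_P\subseteq[0,1]^k$ with $|G_P|\ge\lambda$ such that $B_\delta(P(u))\subseteq E_u$ for all $u\in G_P$.
\end{enumerate}
Then $\#\cP\le C\delta^{-\ve}\lambda^{-C}W$.
\end{lem}

The proof uses Theorem~\ref{thm:zahl} when $m=1$, and Theorem~\ref{thm:kakeya} in $\R^{mh+1}$ when $m\ge2$. This is our only use of Theorem~\ref{thm:kakeya}.

In the next three lemmas, $f:[0,1]^k\to\R^m$ is a fixed Lipschitz map, and tameness refers to a fixed pair $(h,A)$.

\begin{lem}\label{lem:conc}
For every $\ve>0$ there are $\eta>0$ and $r_0$ such that the following hold whenever $(Q,r)$ is tame, $r\ge r_0$, and $Q$ has level $j$.
\begin{enumerate}
\item $|\{x\in Q:F_r(x)<M_r(Q)-\ve r\}|\le2^{-\eta r}|Q|$.
\item If $j\le r$, then both $F_r(x_Q)$ and $\max_{x\in Q}C_r(x)$ are at most
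\[M_r(Q)-k(r-j)+\ve r\,.\]
\end{enumerate}
\end{lem}

Lemma~\ref{lem:cross} is the intermediate value step. It controls all precisions in a possibly infinite set at once.

\begin{lem}\label{lem:cross}
For every $\ve>0$ there is an $r_1$ with the following property. Let $I$ be a set of integers that are at least $r_1$, and let $Q_0\supseteq\cdots\supseteq Q_p$ be cubes of consecutive levels such that $(Q_i,r)$ is tame for all $i$ and all $r\in I$. Suppose that $M_r(Q_0)\ge tr$ for all $r\in I$, and that $M_r(Q_p)<tr$ for some $r\in I$. Then for some $i$,
\begin{enumerate}
\item there is an $r\in I$ such that $F_r(x)<tr$ for all $x\in Q_i$;
\item $|\{x\in Q_i:F_r(x)\ge(t-\ve)r\text{ for all }r\in I\}|\ge|Q_i|/2$.
\end{enumerate}
\end{lem}

Lemma~\ref{lem:glue} turns approximate values into an exact one.

\begin{lem}\label{lem:glue}
Let $T\subseteq\R$ be finite. Suppose that for every Borel set $X\subseteq[0,1)^k$ of positive measure and every $\ve>0$, there are arbitrarily large $R$ with the following property: for some $t\in T$ and some cube $Q$ of level $R$ that meets $X$, the set $\{x\in Q:|\psi_R(x)-t|<2\ve\}$ has positive measure. Then $F(x)\in T$ for some $x\in[0,1]^k$.
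\end{lem}

Finally, in codimension one the maximum can be evaluated.

\begin{lem}\label{lem:value}
If $f:\R^k\to\R$ is a polynomial with coefficient vector $\mathbf a$, then
\[\liminf_{r\to\infty}\frac{M_r([0,1)^k)}{r}=k+\min\{1,\dim(\mathbf a)\}\,.\]
\end{lem}

\section{Main Theorems}\label{sec:main}

We begin with polynomial graphs. After a permutation of coordinates, every $k$-plane in $\R^n$ with $1\le k<n$ is such a graph.

\begin{thm}\label{thm:poly}
Let $f:\R^k\to\R^m$ be a polynomial map with real coefficients. There is a $d\in[0,m]$ such that
\[[d,d+k]\subseteq\spec(\Gamma_f)\subseteq[0,d+k]\,.\]
Moreover, $\dim(x,f(x))$ equals $d+k$ for almost every $x$, and is at most $d$ for every $x\in\Q^k$. If $m=1$, then $d=\min\{1,\dim(\mathbf a)\}$, where $\mathbf a$ is the coefficient vector of $f$.
\end{thm}

\begin{proof}
By Observation~\ref{obs:tame}, all pairs are tame. Let
\[D=\liminf_{r\to\infty}\frac{M_r([0,1)^k)}{r}\,,\qquad d=D-k\,.\]
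Clearly $F\le D\le k+m$ on $[0,1)^k$. Lemma~\ref{lem:conc}(1) and the Borel--Cantelli lemma show that $F=D$ almost everywhere on this cube. Lemma~\ref{lem:conc}(2) gives $F(0)\le d$, so $d\in[0,m]$.

After a rational affine change of variable, the same reasoning applies to every axis-parallel cube with rational vertices. Any two such cubes lie in a third, so they all have the same almost-everywhere value $D$. Hence $\dim(x,f(x))\le D$ on all of $\R^k$, with equality almost everywhere. Every rational point is the corner of such a cube, so $\dim(x,f(x))\le d$ on $\Q^k$. The value of $d$ for $m=1$ is given by Lemma~\ref{lem:value}.

It remains to realize each $t\in[d,D]$. We check the hypothesis of Lemma~\ref{lem:glue} for $T=\{t\}$. Given $X$ and $\ve$, choose $t'\in(d,D)$ with $|t-t'|<\ve$, and choose $y\in X$ with $F(y)=D$. Let $R$ be any integer so large that $R\ge r_1$ and $\psi_R(y)\ge t'$, and let $Q$ be the cube of level $R$ containing $y$. Then
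\[M_r(Q)\ge t'r\quad\text{for all }r\ge R\,.\]
On the other hand, $F(x_Q)\le d<t'$. By (\ref{eq:near}), there is an $r>R$ such that the cube $Q'$ of level $r$ with corner $x_Q$ satisfies $M_r(Q')<t'r$.

Apply Lemma~\ref{lem:cross} to the chain of cubes from $Q$ to $Q'$, with threshold $t'$ and $I=\{R,R+1,\ldots\}$. It gives a subset of $Q$ of positive measure on which $t'-\ve\le\psi_R<t'$. On this set $|\psi_R-t|<2\ve$, as required.
\end{proof}

Some input of Kakeya strength is unavoidable here, because Theorem~\ref{thm:poly} for lines in $\R^n$, relativized to all oracles, implies the Kakeya set conjecture in $\R^n$. To see this, let $E$ contain a unit segment in every direction, and let $Z$ be an oracle. Choose $b\in\R^{n-1}$ with $\dim^Z(b)=n-1$. Then $E$ contains a segment of some line $y=a+vb$. The map $(v,y)\mapsto(1/v,y/v)$ carries this line to $y=b+ua$, whose point at $u=0$ forces $d=n-1$. Almost every point of the segment therefore has dimension $n$ relative to $Z$. By the point-to-set principle~\cite{LutLut18}, $E$ has Hausdorff dimension $n$.

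For a smooth map, tameness is guaranteed only up to precisions that are a bounded multiple of the level of the cube. The next proof handles the higher precisions by an extremal choice.

\begin{thm}\label{thm:smooth}
Let $\Sigma\subseteq\R^n$ be a nonempty $C^\infty$ submanifold of dimension $k$, where $1\le k<n$. Then $\spec(\Sigma)$ contains an open interval of length $k$.
\end{thm}

\begin{proof}
After a rational affine change of coordinates, $\Sigma$ contains the graph of a map $f:[0,1]^k\to\R^{n-k}$ that is $C^\infty$ near $[0,1]^k$. Suppose that the theorem fails. Then each $\tau\in[0,n]$ has some $t\notin\spec(\Sigma)$ with $\tau-k<t<\tau$. By compactness, there are a finite set $T$ disjoint from $\spec(\Sigma)$ and a $\beta>0$ such that each $\tau\in[0,n]$ has some $t\in T$ with
\begin{equation}\label{eq:net}
\tau-k+\beta<t<\tau\,.
\end{equation}
We obtain a contradiction by checking the hypothesis of Lemma~\ref{lem:glue} for $T$.

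Let $X$ and $\ve$ be given. We may assume that $\ve\le1/2$ and $(2k+5)\ve<\beta$. Take $(h,A)$ from Observation~\ref{obs:tame} with $\theta=\ve^2$, and use this pair in Lemmas~\ref{lem:conc} and~\ref{lem:cross}. Since $k\le F\le n$ almost everywhere, there is a $\tau_1\in\ve\Z\cap[0,n]$ such that $\tau_1<F\le\tau_1+\ve$ on a subset $X_1\subseteq X$ of positive measure. For all large $R$, the set $X_2=\{x\in X_1:\psi_R(x)\ge\tau_1\}$ also has positive measure. Fix such an $R$, large in terms of $f$ and $\ve$, and a cube $Q$ of level $R$ with $|X_2\cap Q|>0$. Define
\[Y(\tau,N)=\{x\in Q:\psi_R(x)\ge\tau\text{ and }F_N(x)\le(\tau+2\ve)N\}\,.\]
Call $\tau\in\ve\Z\cap[0,n]$ a \emph{floor} if there are an integer $N$ and a cube $Q'\subseteq Q$ of level at most $\ve N$ such that
\begin{equation}\label{eq:floor}
|Y(\tau,N)\cap Q'|\ge N^{-3}|Q'|\,.
\end{equation}
Every point of $X_2\cap Q$ lies in $Y(\tau_1,N)$ for infinitely many $N$. By the Borel--Cantelli lemma, $\tau_1$ is a floor, with $Q'=Q$.

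Let $\tau$ be the least floor, with witnesses $N$ and $Q'$, and choose $t\in T$ satisfying (\ref{eq:net}). Note that $\ve N\ge R$. By averaging over subcubes, we may assume that (\ref{eq:floor}) holds with $Q'$ of level $j=\lceil\ve N\rceil\le2\ve N$. Let $I=\Z\cap[R,N/\ve]$. For $r\in I$, every subcube of $Q'$ has level at least $\ve^2r$, so it forms a tame pair with $r$.

Since $Q'$ meets $Y(\tau,N)$, we have $M_r(Q')\ge\tau r>tr$ for all $r\in I$. Since $N^{-3}>2^{-\eta N}$, inequality (\ref{eq:floor}) and Lemma~\ref{lem:conc}(1) give $M_N(Q')\le(\tau+3\ve)N$. Lemma~\ref{lem:conc}(2) then gives
\[F_N(x_{Q'})\le\big(\tau-k+(2k+4)\ve\big)N\,.\]
By (\ref{eq:near}) and (\ref{eq:net}), the cube of level $N$ with corner $x_{Q'}$ has $M_N<tN$. Lemma~\ref{lem:cross} now yields a cube $Q''\subseteq Q'$, of level at most $N$, on which $\psi_R<t$. It also yields a set $G\subseteq Q''$ with $|G|\ge|Q''|/2$ on which $F_r\ge(t-\ve)r$ for all $r\in I$.

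We claim that $\psi_R\ge t-\ve$ on a subset of $G$ of positive measure, which will finish the proof. Suppose that $x\in G$ and $\psi_R(x)<t-\ve$. Let $\tau'$ be the largest multiple of $\ve$ not exceeding $\psi_R(x)$, so that $0\le\tau'<\tau$. There is an $N'\ge R$ with
\[F_{N'}(x)/N'<\min\{\tau'+\ve,\,t-\ve\}\,.\]
Then $x\in Y(\tau',N')$. Also $N'\notin I$, so $N'>N/\ve$, and $Q''$ has level at most $\ve N'$. As $\tau'$ is not a floor, $|Y(\tau',N')\cap Q''|<(N')^{-3}|Q''|$. The set of all such $x$ therefore has measure at most
\[\Big(\frac n\ve+1\Big)\sum_{N'>R}(N')^{-3}|Q''|<\frac{|Q''|}{2}\,,\]
since $R$ is large. This proves the claim.
\end{proof}

Our third theorem shows that, for lines, the values below $d$ are essentially unconstrained. This is so even under the hypothesis $\dim(a,b)=\Dim(a,b)$ of~\cite{LutStu22}.

\begin{thm}\label{thm:realize}
Let $n\ge2$ and $d\in[0,n-1]$, and let $S$ be an analytic set with $[d,d+1]\subseteq S\subseteq[0,d+1]$. There are $a,b\in\R^{n-1}$ with $\dim(a,b)=\Dim(a,b)=d$ such that the line $\{(x,ax+b):x\in\R\}$ has spectrum $S$.
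\end{thm}

\begin{cor}\label{cor:classify}
Let $n\ge2$. A set $S\subseteq\R$ is the dimension spectrum of a line in $\R^n$ if and only if $S$ is analytic and
\[[d,d+1]\subseteq S\subseteq[0,d+1]\quad\text{for some }d\in[0,n-1]\,.\]
For each $h\ge2$, the spectra of graphs of real polynomials of degree $h$ in one variable are exactly the spectra of planar lines.
\end{cor}

\begin{proof}
The function $x\mapsto\dim(x,f(x))$ is Borel, so its range is analytic. Necessity thus follows from Theorem~\ref{thm:poly}, for lines and for polynomials alike. Sufficiency for lines is Theorem~\ref{thm:realize}. The map $(x,y)\mapsto(x,y+x^h)$ preserves dimension, and it carries each nonvertical planar line to the graph of a polynomial of degree $h$.
\end{proof}

For $n\le3$, this classification does not depend on~\cite{OpenAI26}.

\section{Future Directions}\label{sec:future}

Three questions remain open. First, the argument following Theorem~\ref{thm:poly} uses the position of the interval, and not just its length. \emph{Can one show that every line in $\R^n$ has a unit interval in its spectrum without using a Kakeya estimate?}

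Second, the proof of Theorem~\ref{thm:smooth} uses derivatives of every order and does not capture the endpoints. \emph{Does the theorem hold for $C^1$ manifolds, and can the interval be taken closed?}

Third, a $k$-plane contains many lines, and their spectra may restrict its own. \emph{Which sets are spectra of $k$-planes when $k\ge2$?}

\clearpage
\appendix
\section{Technical Appendix}
\renewcommand\thethm{\thesection.\arabic{thm}}
\setcounter{thm}{0}

\subsection{Counting the Values of Polynomials}

In this subsection, implicit constants may depend on $k,m,h,A$, and $\ve$. We may assume that $\delta$ is small, since otherwise $\#\cP\lesssim1$, while $W\gtrsim1$ if $\cP$ is nonempty. We first record a stronger form of Lemma~\ref{lem:list} in the plane.

\begin{lem}\label{lem:planar}
When $k=m=1$, Lemma~\ref{lem:list} holds with its first condition replaced by the following: the coefficient vectors of the members of $\cP$ are $\delta$-separated, and at most $A\rho/\delta$ of them lie in any ball of radius $\rho\ge\delta$.
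\end{lem}

\begin{proof}
The coefficient norm and the $C^h$ norm are equivalent. So for some constant $c>0$, a $C^h$ ball of radius $\rho$ contains at most one member of $\cP$ if $\rho<c\delta$, and $O(\rho/\delta)$ members otherwise. Theorem~\ref{thm:zahl} therefore applies at a scale $\delta'\le\delta$ that is a constant multiple of $\delta$. We have $|E|\le W\delta$, and $|E\cap P^{\delta'}|\ge\lambda\delta'$ for each $P$. By H\"older's inequality,
\[\lambda\delta'\#\cP\le\int_E\sum_{P}\chi_{P^{\delta'}}\le(W\delta)^{\frac1{h+1}}(\delta')^{-\frac{\ve}{h+1}}(\delta'\#\cP)^{\frac h{h+1}}\,.\]
Rearranging gives $\#\cP\lesssim\delta^{-\ve}\lambda^{-h-1}W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
In Steps 1--3 we assume that $k=1$ and $u_0=0$.

\emph{Step 1: $m=1$.} The constant coefficients are $\delta$-separated, so Lemma~\ref{lem:planar} applies, with $\max\{A,3\}$ in place of $A$.

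\emph{Step 2: $h=1$.} We use a projective transformation, as in Tao's comparison of the Kakeya and Nikodym problems~\cite{Tao99}. For a small constant $c>0$, let
\[\Phi(u,y)=c\lambda\,(1/u,\,y/u)\,,\qquad \lambda/2\le u\le1\,,\]
and let $\rho=c\lambda\delta$. Write $P(u)=b+ua$. Then $\Phi$ carries the graph of $P$ into the line $y=c\lambda a+vb$, where $v=c\lambda/u\in[c\lambda,2c]$. The slopes $b$ are bounded and $\delta$-separated. So if $c$ is small enough, these lines have $\rho$-separated directions, and the part of each with $0\le v\le2c$ lies on the axis of a $\rho$-tube $T_P$ in the unit ball of $\R^{m+1}$.

The image $G'_P$ of $G_P\cap[\lambda/2,1]$ under $u\mapsto v$ has measure at least $c\lambda^2/2$. The ball $B_\delta(P(u))$ is carried to a ball of radius $v\delta\ge\rho$. Hence
\[Y(T_P)=\{(v,y):v\in G'_P,\ \|y-c\lambda a-vb\|<\rho\}\]
lies in both $T_P$ and $\Phi(E\cap\{u\ge\lambda/2\})$, and $|Y(T_P)|\gtrsim\lambda^2|T_P|$. The Jacobian of $\Phi$ is $O(1/\lambda)$, so Theorem~\ref{thm:kakeya} gives
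\[\lambda^{-1}W\delta^m\gtrsim\lambda^{O(1)}(\lambda\delta)^{m+\ve}\,\#\cP\,,\]
which is the required bound.

\emph{Step 3: general $h$.} We lift each polynomial to a family of lines. Reducing curved Kakeya problems to linear ones in higher dimensions is an idea of Nadjimzadah~\cite{Nadj26}.

Let $P(u)=\sum_{i=0}^hp_iu^i$. Put $w_0=0$ and $w_h=p_h$, and let each of $w_1,\ldots,w_{h-1}$ range over $\delta\Z^m\cap[0,1]^m$. For each choice, define an affine map $\tilde P:\R\to(\R^m)^h$ by
\[\tilde P_i(u)=p_i-w_i+uw_{i+1}\qquad(0\le i<h)\,.\]
By telescoping, $\sum_{i<h}u^i\tilde P_i(u)=P(u)$. Also
\[\tilde P(0)=(p_0,\,p_1-w_1,\ldots,\,p_{h-1}-w_{h-1})\,.\]
We thus obtain at least $\delta^{-m(h-1)}\#\cP$ affine maps, with bounded coefficients and $\delta$-separated values at $0$. For a large constant $A'$, let
\[\tilde E_u=\Big\{(y_0,\ldots,y_{h-1}):\sum_{i<h}u^iy_i\in E_u\text{ and }\|y_i\|\le A'\text{ for }i\ge1\Big\}\,.\]
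Integrating first in $y_0$ gives $|\tilde E_u|\lesssim W\delta^m=W\delta^{-m(h-1)}\delta^{mh}$. For $u\in G_P$ we have $B_{\delta/h}(\tilde P(u))\subseteq\tilde E_u$. Apply Step 2 at scale $\delta/h$, with $mh$ in place of $m$, and cancel the factor $\delta^{-m(h-1)}$.

\emph{Step 4: general $k$ and $u_0$.} Choose $v\in[0,1]^k$ and $s\in[0,1]$ uniformly and independently. For each fixed $s\ge1-\lambda/(2k)$, the point $u_0+s(v-u_0)$ is uniform on a subcube of $[0,1]^k$ of volume at least $1-\lambda/2$. So this point lies in $G_P$ with overall probability at least $\lambda^2/(4k)$.

Let $\lambda'=\lambda^2/(8k)$. By averaging, there is a $v$ such that at least $\lambda'\#\cP$ members of $\cP$ satisfy
\[|\{s\in[0,1]:u_0+s(v-u_0)\in G_P\}|\ge\lambda'\,.\]
Apply the one-variable case to the corresponding maps $s\mapsto P(u_0+s(v-u_0))$, whose coefficients are bounded, and to the fibers $E_{u_0+s(v-u_0)}$.
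\end{proof}

\subsection{Concentration of Complexity}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
If $j>r$, then part 1 follows from (\ref{eq:near}), so assume that $j\le r$. Let $\delta=2^{-r}$ and $\gamma=\ve/6$. Take $C$ from Lemma~\ref{lem:list} for $(h,A+1)$ and $\gamma$, and fix a rational $\eta_1\in(0,\gamma/C]$. Let $c=\max_QC_r$, attained at $x_1\in Q$, and let $\ell=\lfloor c-3\gamma r\rfloor$. We claim that for large $r$,
\begin{equation}\label{eq:claim}
|\{x\in Q:C_r(x)\le\ell\}|\le\delta^{\eta_1}|Q|\,.
\end{equation}

Suppose not. Then $0\le\ell=O(r)$. For $u\in[0,1)^k$, put
\[x(u)=x_Q+2^{-j}u\,,\qquad\Lambda(u)=\{y\in\delta\Z^m:K(y\,|\,x(u)\uhr r)\le\ell\}\,.\]
By counting, $\#\Lambda(u)<2^{\ell+1}$. Call an $(h,A+1)$-polynomial $P$ with rational coefficients \emph{admissible} if
\[|\{u\in[0,1)^k:\dist(P(u),\Lambda(u))<(m+2)\delta\}|>\delta^{\eta_1}\,.\]
The list $\Lambda(u)$ is constant on each of finitely many dyadic cubes and can be enumerated. So this measure is lower semicomputable, and the admissible polynomials can be enumerated from $x_Q$, $j$, $r$, and $\ell$. By tameness, some $(h,A+1)$-polynomial $P^*$ with rational coefficients is uniformly within $2\delta$ of $f(x(u))$. Since (\ref{eq:claim}) fails, $P^*$ is admissible.

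Define $u_1$ by $x(u_1)=x_1\uhr r$, and let
\[V=\{P(u_1)\uhr r:P\text{ is admissible}\}\,.\]
This set can be enumerated from $x_1\uhr r$, $j$, $r$, and $\ell$. Choose one admissible polynomial for each element of $V$. At least $2^{-m}\#V$ of the elements are congruent modulo $2\delta\Z^m$, and the corresponding polynomials have $\delta$-separated values at $u_1$. Apply Lemma~\ref{lem:list} to them, with $\lambda=\delta^{\eta_1}$ and with $E_u$ the $(m+3)\delta$-neighborhood of $\Lambda(u)$. Here $W=O(2^\ell)$, so $\#V=O(2^{\ell+2\gamma r})$.

The element $P^*(u_1)\uhr r$ of $V$ is within $O(\delta)$ of $f(x_1)$. By indexing,
\[c=C_r(x_1)\le\ell+2\gamma r+O(\log r)\le c-\gamma r+O(\log r)\,.\]
This is false for large $r$, which proves (\ref{eq:claim}).

For $x\in Q$, the chain rule gives
\[F_r(x)=K(x_Q)+K(x\uhr r\,|\,x_Q)+C_r(x)+O(\log r)\,.\]
The middle term is always at most $k(r-j)+O(\log r)$. By counting, it is at least $k(r-j)-\gamma r$ outside a set of measure $2^{1-\gamma r}|Q|$. Put $N=K(x_Q)+k(r-j)+c$. Then $M_r(Q)\le N+O(\log r)$, and by (\ref{eq:claim}),
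\[F_r(x)\ge N-4\gamma r-O(\log r)\]
outside a set of measure $3\cdot2^{-\eta_1r}|Q|$. Part 1 follows with $\eta=\eta_1/2$. It also follows that $N\le M_r(Q)+5\gamma r$. This gives part 2, because both $c$ and $F_r(x_Q)$ are at most
\[K(x_Q)+c+O(\log r)=N-k(r-j)+O(\log r)\,.\qedhere\]
\end{proof}

\subsection{Reaching a Prescribed Dimension}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Take $\eta$ and $r_0$ from Lemma~\ref{lem:conc}, and choose $r_1\ge r_0$ with $\sum_{r\ge r_1}2^{-\eta r}\le2^{-k-1}$. Let $i$ be least such that $M_r(Q_i)<tr$ for some $r\in I$. Then part 1 holds, $i\ge1$, and $M_r(Q_{i-1})\ge tr$ for all $r\in I$. By Lemma~\ref{lem:conc}(1), the points of $Q_{i-1}$ that satisfy $F_r(x)<(t-\ve)r$ for some $r\in I$ have total measure at most $2^{-k-1}|Q_{i-1}|=|Q_i|/2$. This gives part 2.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Let $X_0=[0,1)^k$ and $s_0=0$. For $i\ge1$, the hypothesis supplies $R_i>s_{i-1}$, a value $t_i\in T$, a cube $Q_i$ of level $R_i$ meeting $X_{i-1}$, and a Borel set $X_i\subseteq Q_i$ of positive measure on which $|\psi_{R_i}-t_i|<1/i$. Shrink $X_i$, keeping its measure positive, so that a single $s_i\ge R_i$ satisfies $F_{s_i}<(t_i+1/i)s_i$ throughout $X_i$.

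The cubes $Q_i$ are nested. Let $x$ be the common point of their closures, and choose $y_i\in X_i\cap Q_{i+1}$. By (\ref{eq:near}),
\[F_r(x)=F_r(y_i)+O(\log r)\quad\text{for }R_i\le r\le R_{i+1}\,.\]
This range contains $s_i$, so the minimum of $F_r(x)/r$ over it is $t_i+o(1)$. Hence $F(x)=\liminf_it_i$, which belongs to the finite set $T$.
\end{proof}

\subsection{The Interval in Codimension One}

For $k=1$, the resulting almost-everywhere value of $\dim(x,f(x))$ appears in~\cite{LutStu20} for lines and in~\cite{KouNan26} for polynomials. The argument below does not use those results. It is an online version of the standard greedy selection of a non-concentrated subset.

\begin{proof}[Proof of Lemma~\ref{lem:value}]
Let $e=\min\{1,\dim(\mathbf a)\}$ and $Q=[0,1)^k$. The upper bound holds because
\[M_r(Q)\le kr+\min\{r,K_r(\mathbf a)\}+O(\log r)\,.\]
For the lower bound, put $c_r=\max_QC_r$. By Lemma~\ref{lem:conc}(2), $M_r(Q)\ge kr+c_r-o(r)$, so it suffices to show that $c_r\ge er-o(r)$.

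Let $f$ have degree at most $h$, and set
\[g(u)=f\big(u,u^{h+1},\ldots,u^{(h+1)^{k-1}}\big)\,.\]
Distinct monomials of $f$ become distinct powers of $u$. So $g$ has the coefficients of $f$, padded with zeros, and is an $(H,A)$-polynomial for some $H$ and $A$. Fix $\ve>0$ and $r$, and let $\delta=2^{-r}$. For a suitable integer $\ell=c_r+O(\log r)$, each $u\in\delta\Z\cap[0,1)$ satisfies
\[g(u)\uhr r\in\Lambda(u):=\{y\in\delta\Z:K(y|u)\le\ell\}\,.\]
Call an $(H,A)$-polynomial $P$ with coefficients in $\delta\Z$ \emph{admissible} if $P(u)$ is within $(H+2)\delta$ of $\Lambda(u)$ for every such $u$. The admissible polynomials can be enumerated from $r$ and $\ell$. They include the polynomial $g^*$ obtained by truncating the coefficients of $g$ to precision $r$.

Run this enumeration. For $0\le s\le r$, call a dyadic cube of side $2^{-s}$ in coefficient space \emph{full} once it contains $2^{r-s}$ retained polynomials. Retain each new polynomial unless it lies in a full cube. A retained polynomial fills its own cube of side $\delta$, so $g^*$ eventually lies in a full cube, say of side $2^{-s}$.

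No cube of side $2^{-s'}$, with $0\le s'\le r$, ever contains more than $2^{r-s'}$ retained polynomials. After enlarging $A$, Lemma~\ref{lem:planar} therefore applies to the retained family, with $\lambda=1$ and with $E_u$ an $O(\delta)$-neighborhood of $\Lambda(u\uhr r)$. So $O(2^{\ell+\ve r})$ polynomials are retained, and there are $O(2^{\ell+\ve r-(r-s)})$ full cubes of side $2^{-s}$. These cubes can be enumerated, and indexing gives
\[K_s(\mathbf a)\le\ell+\ve r-(r-s)+O(\log r)\,.\]
Uniformly in $s\le r$, we have $K_s(\mathbf a)\ge es-o(r)$. Since $e\le1$,
\[\ell\ge es+(r-s)-\ve r-o(r)\ge er-\ve r-o(r)\,.\]
As $\ve$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of the Third Main Theorem}

N.~Lutz and Stull~\cite{LutStu22} observed that a planar line of random slope through the origin has one exceptional value, contributed by the origin. We fix the slope and let the line pass very close to a sequence of rational points, arranged along a tree.

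\begin{proof}[Proof of Theorem~\ref{thm:realize}]
We first recall the usual dilution construction. Given $s\in[0,1]$ and an oracle $Z$, write the bits of a $Z$-random sequence in the binary positions $i$ with $\lfloor si\rfloor>\lfloor s(i-1)\rfloor$, and write zeros elsewhere. The pattern of positions up to $r$ has complexity $O(\log r)$, since it is determined by the largest fraction not exceeding $s$ with denominator at most $r$. So the resulting $x\in[0,1]$ has both $K_r(x)$ and $K_r^Z(x)$ equal to $sr+O(\log r)$. Doing this one coordinate at a time gives $a\in[0,1]^{n-1}$ with
\[K_r(a)=dr+O(\log r)\,.\]
Doing it once more gives, for each $s\in[0,1]$, a point $x\in[1,2]$ with $\dim(a,x)=d+s$. If $d=0$, then $a=b=0$ proves the theorem, so assume that $d>0$.

\emph{The construction.} Let $g:\N^\N\to S\cap[0,d]$ be a continuous surjection. List the nonempty finite sequences of natural numbers as $\sigma_1,\sigma_2,\ldots$, with each one after its nonempty proper prefixes. Let
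\[\alpha_i=\max\{g(\sigma_i000\cdots),\,d/i\}\in(0,d]\,.\]
For each $\beta\in\N^\N$, we have $\alpha_i\to g(\beta)$ as $\sigma_i$ runs through the prefixes of $\beta$.

We define open intervals $I_i\subseteq J_i$, precisions $u_i\le v_i$, and rational vectors $y_i,y_i'$, starting from $y_1=0$ and $v_0=1$. At stage $i$, let $I^*$ be $I_p$ if $\sigma_p$ is the parent of $\sigma_i$, and $(0,1)$ if $\sigma_i$ has length one. Choose $J_i$, with rational center $x_i$ and radius $2^{-w_i}$ for some $w_i\in\N$, so that its closure lies in $I^*$ and misses the closures of the intervals $J_q$ of all earlier siblings $\sigma_q$. This is possible because finitely many closed subintervals cannot cover $I^*$. Then put
\[u_i=2^{\,v_{i-1}+w_i+i+K(x_i,y_i)}\,,\qquad v_i=\lceil du_i/\alpha_i\rceil\,,\]
let $I_i$ have center $x_i$ and radius $2^{-v_i}$, and put
\[y_i'=y_i+(x_i+i)(a\uhr u_i)\,,\qquad y_{i+1}=y_i'-(x_i+i+1)(a\uhr v_i)\,.\]

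The lines of slope $a$ through $(-i,y_i)$ and $(x_i,y_i')$ have intercepts $b_i=y_i+ia$ and $b_i'=y_i'-x_ia$. We have $\|b_i'-b_i\|=O(i2^{-u_i})$ and $\|b_{i+1}-b_i'\|=O(i2^{-v_i})$. So the intercepts converge to some $b$, and for all $x$ and $i$,
\begin{align}
ax+b&=y_i+(x+i)a+O(i2^{-u_i})\,,\label{eq:far}\\
ax+b&=y_i'+(x-x_i)a+O(i2^{-v_i})\,.\label{eq:pivot}
\end{align}

\emph{Complexity during one stage.} Fix $x\in\R$, and let $z=(x,ax+b)$. Let $i$ be so large that $x+i\ge1$, and let $u_i\le r\le u_{i+1}$. Say that one object \emph{determines} another if the second can be computed from the first with $O(\log r)$ further bits, where the constant may depend on $x$ but not on $i$.

By the choice of $u_i$, we have $w_i+i\le\log r$, and the tuple $(i,x_i,y_i,u_i)$ has complexity $O(\log r)$. Thus $a\uhr u_i$ determines $y_i'$. If $r\ge v_i$, then $a\uhr v_i$ determines $y_{i+1}$. We obtain four facts.
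\begin{enumerate}
\item[(a)] $a\uhr r$ determines $b\uhr r$. Use (\ref{eq:pivot}) at $x=0$ if $r\le v_i$, and (\ref{eq:far}) for $i+1$ otherwise.
\item[(b)] $z\uhr r$ determines $a\uhr u_i$. Solve (\ref{eq:far}) for $a$.
\item[(c)] If $r\ge v_i$, then $z\uhr r$ and $a\uhr v_i$ together determine $a\uhr r$. Solve (\ref{eq:far}) for $a$, with $i+1$ in place of $i$.
\item[(d)] If $x\notin J_i$, then $z\uhr r$ determines $a\uhr r$. By (b) it determines $y_i'$. Since $|x-x_i|\ge2^{-w_i}$, solving (\ref{eq:pivot}) gives $a\uhr\min\{r,v_i\}$. If $r>v_i$, now apply (c).
\end{enumerate}
By (a), $\dim(a,b)=\Dim(a,b)=d$. By (a) and (d),
\begin{equation}\label{eq:outside}
x\notin J_i\quad\Longrightarrow\quad K_r(z)=K_r(a,x)+O(\log r)\ge dr-O(\log r)\,.
\end{equation}

Suppose instead that $x\in I_i$. If $r\le v_i$, then (\ref{eq:pivot}) places $z$ within $O(i2^{-r})$ of $(x_i,y_i')$, so $a\uhr u_i$ determines $z\uhr r$. Together with (b), this gives
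\[K_r(z)=du_i+O(\log r)=\alpha_iv_i+O(\log r)\,.\]
If $r\ge v_i$, then (b), (c), and the chain rule give
\begin{align*}
K_r(z)&\ge K_r(a)-K(a\uhr v_i\,|\,a\uhr u_i)-O(\log r)\\
&=du_i+d(r-v_i)-O(\log r)\\
&\ge\alpha_ir-O(\log r)\,.
\end{align*}
Therefore
\begin{equation}\label{eq:inside}
x\in I_i\quad\Longrightarrow\quad\min_{u_i\le r\le u_{i+1}}\frac{K_r(z)}{r}=\alpha_i+o(1)\,.
\end{equation}

\emph{The spectrum.} If $x$ lies in only finitely many $J_i$, then (\ref{eq:outside}) gives $\dim(z)=\dim(a,x)\in[d,d+1]$. The points of $[1,2]$ lie in no $J_i$, and they realize every value in $[d,d+1]$.

Now suppose that $x$ lies in infinitely many $J_i$. The intervals of incomparable sequences are disjoint, and each $J_i$ lies inside the interval $I_p$ of its parent. So there is a $\beta\in\N^\N$ such that $x\in I_i$ whenever $\sigma_i$ is a prefix of $\beta$, and $x\notin J_i$ otherwise. By (\ref{eq:outside}) and (\ref{eq:inside}), and since $g(\beta)\le d$, we have $\dim(z)=g(\beta)$. Every $\beta$ arises from some $x$, because the closures of the intervals along $\beta$ are nested.

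The spectrum is therefore $[d,d+1]\cup g(\N^\N)=S$.
\end{proof}

\end{document}
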